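\documentclass[prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Cosmological constant and the associator of four supercharges: an exact relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhunushaliev's nonassociative supersymmetry, in which an associator of four supercharges is proportional to the angular momentum, is studied. Its coefficient $\zeta$ was known only by dimensional analysis, with an undetermined length and phase. It is proved that CPT invariance and the identity $(xx)x=x(xx)$ force the momenta to obey the (anti-)de Sitter commutation relations and give $\zeta=i\hbar\Lambda/12$, where $\Lambda$ is the cosmological constant. With a gravitino mass parameter $m$ the result is $\zeta=i\hbar(\Lambda+3m^2)/12$. For all real $\Lambda$ and $m$ an algebra with these properties is constructed. It contains the usual coordinate and momentum operators and has a positive state. It is also shown that neither of the two assumptions can be omitted.
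\end{abstract}

\maketitle

\section{Introduction}

A positive cosmological constant is hard to reconcile with supersymmetry. The Jacobi identities of $N=1$ supersymmetry allow only $\Lambda\le0$, and the extended de Sitter superalgebras lead to negative norms \cite{Pilch}. One may therefore ask how $\Lambda$ enters when the supercharges do not associate.

In Ref.~\cite{D1} Dzhunushaliev proposed that an associator of four supercharges equals the angular momentum operator times a constant $\zeta$. In Ref.~\cite{D2} he argued on dimensional grounds that $\zeta=\zeta_0\hbar/\ell_0^2$ with $\zeta_0=\pm1,\pm i$, and offered $\Lambda^{-1/2}$ and the classical electron radius as candidates for $\ell_0$. The later papers \cite{D3,D4} introduce three-point associators and check Jacobiators and other identities of low degree. The length and the phase remain free in all of these papers, and none of them constructs an algebra obeying the proposed relations.

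Here we derive $\zeta$, including its phase and numerical factor, and prove that the algebra exists. We make two changes to the setting of Refs.~\cite{D1,D2}. We compute the commutator of the momenta instead of setting it to zero, and we require CPT invariance and third-power associativity.

\section{Nonassociative supersymmetry algebra}

All algebras below are complex, unital and $\mathbb Z_2$-graded, and $|x|$ is the parity of $x$. We write
\begin{equation}
[x,y,z]=(xy)z-x(yz),\qquad
x\circ y=\tfrac12\bigl(xy+(-1)^{|x||y|}yx\bigr),\qquad
[x,y\}=xy-(-1)^{|x||y|}yx .
\end{equation}
A conjugation is an even antilinear involution with $(xy)^\dagger=y^\dagger x^\dagger$. We use $\eta={\rm diag}(+,-,-,-)$, $\sigma^\mu=(1,\vec\sigma)$ and $\epsilon_{12}=\epsilon_{\dot1\dot2}=1$.

Let $\mathcal A$ be an algebra with a conjugation. It contains odd elements $Q_a$ and $Q_{\dot a}=Q_a^\dagger$, denoted collectively by $Q_I$, and nonzero even Hermitian elements $P_\mu$ and $M_{\mu\nu}=-M_{\nu\mu}$ ($\mu\ne\nu$). The $P_\mu$ and $M_{\mu\nu}$ are ordinary operators: they lie in an associative subalgebra, the $M_{\mu\nu}$ obey the Lorentz algebra, and
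\begin{equation}\label{MP}
[M_{\mu\nu},P_\rho]=i\hbar(\eta_{\nu\rho}P_\mu-\eta_{\mu\rho}P_\nu).
\end{equation}
Their spinor components are defined by $P_{a\dot a}=\sigma^\mu_{a\dot a}P_\mu$ and $\sigma^\mu_{a\dot a}\sigma^\nu_{b\dot b}M_{\mu\nu}=\epsilon_{\dot a\dot b}M_{ab}+\epsilon_{ab}M_{\dot a\dot b}$, with $M_{ab}$, $M_{\dot a\dot b}$ symmetric. The supercharges obey
\begin{gather}
\{Q_a,Q_{\dot a}\}=2P_{a\dot a},\qquad
\{Q_a,Q_b\}=2mM_{ab},\qquad
[Q_{\dot a},P_{b\dot b}]=-i\hbar m\,\epsilon_{\dot a\dot b}Q_b,
\label{susy}\\
[Q_I,Q_J,Q_K]=0,
\label{three}\\
[Q_a,Q_{\dot a},Q_bQ_{\dot b}]=2\zeta\,\sigma^\mu_{a\dot a}\sigma^\nu_{b\dot b}M_{\mu\nu},
\label{four}
\end{gather}
and hence the conjugate relations, such as $[Q_a,P_{b\dot b}]=-i\hbar m\,\epsilon_{ab}Q_{\dot b}$. Here $\zeta$ is a complex number. The relations of Refs.~\cite{D1,D2} correspond to $m=0$. We allow any real inverse length $m$, as in anti-de Sitter supersymmetry, where $m$ is the gravitino mass parameter. Nothing is assumed about $[P_\mu,P_\nu]$ or about the four-point associators other than \eqref{four}.

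Our two additional assumptions are the following.

\emph{(A) Third-power associativity.} This is the identity $(xx)x=x(xx)$, which says that the cube of an observable is unambiguous. It holds in alternative, Jordan, flexible and power-associative algebras \cite{Albert,Okubo}. In a superalgebra it is imposed in the polarized form
\begin{equation}\label{T}
T(x,y,z)\equiv(-1)^{|x||z|}[x\circ y,z\}+(-1)^{|y||x|}[y\circ z,x\}+(-1)^{|z||y|}[z\circ x,y\}=0 .
\end{equation}

\emph{(B) CPT invariance.} The composition of CPT with Hermitian conjugation is the strong reflection of field theory \cite{SW}. We assume that $\mathcal A$ has such a map, that is, a linear map $\tau$ with
\begin{equation}\label{tau}
\tau(xy)=\tau(y)\tau(x),\quad
\tau Q_a=iQ_a,\quad \tau Q_{\dot a}=-iQ_{\dot a},\quad
\tau P_\mu=P_\mu,\quad \tau M_{\mu\nu}=-M_{\mu\nu}.
\end{equation}

\section{Calculation of $\zeta$}

\textbf{Theorem 1.} \emph{Under assumptions (A) and (B) there is a real number $\Lambda$ such that}
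\begin{gather}
[P_\mu,P_\nu]=\frac{i\hbar\Lambda}{3}M_{\mu\nu},
\label{dS}\\
\zeta=\frac{i\hbar}{12}\left(\Lambda+3m^2\right).
\label{main}
\end{gather}

With \eqref{dS}, the $P_\mu$ and $M_{\mu\nu}$ form the isometry algebra of the maximally symmetric spacetime with cosmological constant $\Lambda$. Its generators are written out in Eq.~\eqref{ops} below.

\emph{Proof.} Fix a numerical spinor $\lambda^a$. For $j=1,2$ put
\begin{equation}
q=\lambda^aQ_a,\qquad s_j=Q_{\dot\jmath},\qquad
n_j^\mu=\lambda^a\sigma^\mu_{a\dot\jmath},\qquad
p_j=n_j^\mu P_\mu,\qquad u_j=q\circ s_j,\qquad
N=n_1^\mu n_2^\nu M_{\mu\nu}.
\end{equation}
Then $qs_j=p_j+u_j$, $s_jq=p_j-u_j$ and $q^2=mN$. By \eqref{three}, a product of three supercharges needs no parentheses. Let $w=s_1qs_2-s_2qs_1$. From \eqref{susy},
\begin{align}
u_2\circ q&=\tfrac14(q^2s_2-s_2q^2)=\tfrac12[q,p_2]=0,\\
s_1\circ u_2&=\tfrac14(w+qs_2s_1-s_1s_2q)=\tfrac12w-\tfrac12[s_1,p_2]=\tfrac12(w+i\hbar mq).
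\end{align}
The identity $T(q,s_1,u_2)=0$ reads $[u_1,u_2]-\{s_1\circ u_2,q\}+\{u_2\circ q,s_1\}=0$. It therefore gives
\begin{equation}\label{uu}
2[u_1,u_2]-\{q,w\}=2i\hbar m^2N .
\end{equation}

Now consider two combinations of four-point associators,
\begin{align}
\Delta&=[q,s_1,qs_2]-[q,s_2,qs_1]=[p_1+u_1,\,p_2+u_2]-qw,\\
\Delta'&=[s_2q,s_1,q]-[s_1q,s_2,q]=[p_1-u_1,\,p_2-u_2]-wq .
\end{align}
Adding them and using \eqref{uu}, we obtain
\begin{equation}\label{sum}
\Delta+\Delta'=2[p_1,p_2]+2i\hbar m^2N .
\end{equation}
Equation \eqref{four} gives $\Delta=4\zeta N$. Since $\tau[x,y,z]=-[\tau z,\tau y,\tau x]$, the image of \eqref{four} under $\tau$ is
\begin{equation}\label{mirror}
[Q_{\dot b}Q_b,Q_{\dot a},Q_a]=2\zeta\,\sigma^\mu_{a\dot a}\sigma^\nu_{b\dot b}M_{\mu\nu},
\end{equation}
so that $\Delta'=4\zeta N$ as well. With $\xi=4\zeta-i\hbar m^2$, Eq.~\eqref{sum} becomes
\begin{equation}
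n_1^\mu n_2^\nu\bigl([P_\mu,P_\nu]-\xi M_{\mu\nu}\bigr)=0 .
\end{equation}

As $\lambda$ varies, the bivectors $n_1\wedge n_2$ span the self-dual bivectors. Thus the self-dual part of $[P_\mu,P_\nu]$ is $\xi$ times that of $M_{\mu\nu}$. By conjugation, the anti-self-dual part is $-\bar\xi$ times that of $M_{\mu\nu}$. For a suitable orientation this means
\begin{equation}
[P_\mu,P_\nu]=i({\rm Im}\,\xi)M_{\mu\nu}+\tfrac i2({\rm Re}\,\xi)\,\epsilon_{\mu\nu\rho\sigma}M^{\rho\sigma}.
\end{equation}
Insert this into the Jacobi identity for $P_1,P_2,P_3$. By \eqref{MP} the first term contributes nothing. The second contributes $\pm i({\rm Re}\,\xi)\sum_j[M_{0j},P_j]=\pm3\hbar({\rm Re}\,\xi)P_0$; this Jacobiator also appears in Ref.~\cite{Harada}. Hence $\xi$ is imaginary. Writing $\xi=i\hbar\Lambda/3$ gives \eqref{dS} and \eqref{main}. $\square$

The proof covers two generalizations. First, one may add $\sigma^\mu_{a\dot a}\sigma^\nu_{b\dot b}S_{\mu\nu}$ to the right-hand side of \eqref{four}, for any symmetric $S_{\mu\nu}\in\mathcal A$, because it cancels in $\Delta$ and $\Delta'$. Second, for $m=0$ one may replace \eqref{three} by the Lorentz covariant associators of Ref.~\cite{D4}, which are linear in the supercharges. These vanish on $q,q,s_2$ and are multiples of $q$ on $q,s_1,s_2$, in any order. The extra terms enter \eqref{uu}, $\Delta$ and $\Delta'$ only through $q^2=0$.

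\section{Existence of the algebra}

The relations above could still imply, in some higher degree, that the generators vanish. We now show that they do not.

Let $\mathcal B$ be the associative algebra of differential operators in $x^\mu$ with polynomial coefficients, with $x_\mu^\dagger=x_\mu$ and $\partial_\mu^\dagger=-\partial_\mu$. Put
\begin{equation}\label{ops}
P_\mu=i\hbar\Bigl[\partial_\mu-\frac\Lambda3x_\mu\Bigl(x^\nu\partial_\nu+\frac52\Bigr)\Bigr],\qquad
M_{\mu\nu}=x_\mu P_\nu-x_\nu P_\mu=i\hbar(x_\mu\partial_\nu-x_\nu\partial_\mu).
\end{equation}
These are the Killing operators of (anti-)de Sitter space in Beltrami coordinates \cite{Guo}, with the constant $5/2$ added to make them Hermitian. They obey \eqref{MP} and \eqref{dS}, and $M_{\mu\nu}$ has the orbital form used in Refs.~\cite{D1,D2}. For $m\ne0$ we take instead the algebra $\mathcal B$ of two particles, with $P_\mu$, $M_{\mu\nu}$ the sums of the operators \eqref{ops}.

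As in nonassociative quantum mechanics \cite{Bojowald}, a \emph{state} is a linear functional with $\omega(1)=1$, $\omega(x^\dagger)=\overline{\omega(x)}$ and $\omega(x^\dagger x)\ge0$. Our states vanish on odd elements. A state is faithful if $\omega(x^\dagger x)>0$ for $x\ne0$.

\medskip
\textbf{Theorem 2.} \emph{Let $\Lambda$ and $m$ be real, and let $\zeta$ be given by \eqref{main}. There is an algebra $\mathcal A$ that contains $\mathcal B$ as a subalgebra, has four linearly independent supercharges, and satisfies \eqref{susy}--\eqref{four}, (A) and (B). The group $SL(2,\mathbb C)$ acts on $\mathcal A$ by automorphisms, and $\mathcal A$ has a state that is faithful on $\mathcal B$.}
\medskip

We first define the products that occur in the relations. We then arrange \eqref{T} and positivity for these products, complete the multiplication table, and finally restore the symmetries.

\subsection{Products of at most four supercharges}\label{seed}

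Let $\mathfrak g$ be the span of abstract generators $P_\mu,M_{\mu\nu}$, and $V_1$ the span of the $Q_I$. The Lorentz algebra, Eqs.~\eqref{MP} and \eqref{susy}, the commutator $[P_\mu,P_\nu]=-i\hbar m^2M_{\mu\nu}$, and
\begin{equation}\label{MQ}
[M_{ab},Q_c]=-i\hbar(\epsilon_{ac}Q_b+\epsilon_{bc}Q_a),\qquad [M_{ab},Q_{\dot c}]=0,
\end{equation}
together with their conjugates, make $\mathfrak g\oplus V_1$ a Lie superalgebra. It is $osp(1|4)$ for $m\ne0$ and the Poincar\'e superalgebra for $m=0$ \cite{FVP}. Let $\mathcal U$ be its associative enveloping algebra, and let $V_j\subset\mathcal U$ be the span of the antisymmetrized products of $j$ supercharges. By the Poincar\'e--Birkhoff--Witt theorem \cite{Musson}, ordered monomials in $\mathfrak g$ times basis elements of $V_0,\dots,V_4$ form a basis of $\mathcal U$. Thus
\begin{equation}
\mathcal U=U(\mathfrak g)\oplus\mathcal U',\qquad
\mathcal U'=\bigoplus_{j\ge1}U(\mathfrak g)V_j .
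\end{equation}
Since $[\mathfrak g,V_j]\subset V_j$, the space $\mathcal U'$ is stable under conjugation and under multiplication by $U(\mathfrak g)$ on either side.

Let $\mathfrak k=\{V_1,V_1\}$. This is the span of the $P_\mu$ if $m=0$, and all of $\mathfrak g$ otherwise. Define the finite-dimensional spaces
\begin{align}
\mathcal C&=\mathbb C1\oplus\mathfrak g\oplus(\mathfrak k\circ\mathfrak k)\subset U(\mathfrak g),\\
\mathcal R&=V_1\oplus V_2\oplus V_3\oplus V_4\oplus(\mathfrak k\circ V_1)\oplus(\mathfrak k\circ V_2)\subset\mathcal U'.
\end{align}
Give $V_j$ weight $j$ and $\mathfrak k$ weight $2$, and add weights in products. Every product of weight at most $4$ lies in $\mathcal C\oplus\mathcal R$. Modulo terms of lower weight, $\mathfrak k$ is central and the supercharges generate a Clifford algebra.

Let $\theta_I$ be the Hermitian basis $(Q_a+Q_{\dot a})/\sqrt2$, $i(Q_a-Q_{\dot a})/\sqrt2$ of $V_1$. Write $\theta_I\theta_J=g_{IJ}+u_{IJ}$ with $g_{IJ}\in\mathfrak k$ and $u_{IJ}\in V_2$. The coefficient of $P_0$ in $g_{IJ}$ is $\delta_{IJ}$. The Clifford product of two bivectors gives, modulo lower weights,
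\begin{equation}\label{cliff}
u_{IJ}\circ u_{KL}\in g_{IL}\circ g_{JK}-g_{IK}\circ g_{JL}+V_4,\qquad
[u_{IJ},u_{KL}]\in\mathfrak k\circ V_2 .
\end{equation}

We identify $\mathcal C$ with a subspace of $\mathcal B$ by substituting the operators \eqref{ops} into $1$, $X$ and $X\circ Y$. This map is injective. Indeed, the ten Killing fields are linearly independent, so it suffices to examine the principal symbols of the elements of $\mathfrak k\circ\mathfrak k$. For $m=0$, the symbols of the $P_\mu$ at the origin are independent variables. For $m\ne0$, the one-particle symbols take a set of values that contains $0$ and spans $\mathfrak g^*$. A quadratic form vanishing on all sums of two such values is zero by polarization.

Choose a conjugation-invariant complement $\mathcal B'$ of $\mathcal C$ in $\mathcal B$. Choose also an even linear projection $\pi:\mathcal U\to\mathcal C\oplus\mathcal R$ that commutes with conjugation and maps $U(\mathfrak g)$ to $\mathcal C$ and $\mathcal U'$ to $\mathcal R$. Define a product on $\mathcal E=\mathcal B\oplus\mathcal R$ by three rules:
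\begin{itemize}
\item two elements of $\mathcal B$ are multiplied as operators;
\item $\mathcal B'\mathcal R=\mathcal R\mathcal B'=0$;
\item if one factor is in $\mathcal R$ and the other in $\mathcal C\oplus\mathcal R$, they are multiplied in $\mathcal U$ and $\pi$ is applied.
\end{itemize}
Then $\mathcal E$ is a unital algebra with a conjugation, and $\mathcal B\mathcal R+\mathcal R\mathcal B\subset\mathcal R$.

Products of weight at most $4$ agree with those of $\mathcal U$, with one exception: $P_\mu P_\nu$ is shifted by $\frac12i\hbar(\Lambda/3+m^2)M_{\mu\nu}=2\zeta M_{\mu\nu}$. Hence \eqref{susy} and \eqref{three} hold in $\mathcal E$, and so does \eqref{MQ}. Of the five ways to bracket four supercharges, only $(Q_IQ_J)(Q_KQ_L)$ is affected. Therefore
\begin{equation}\label{table}
[Q_I,Q_J,Q_KQ_L]=-[Q_IQ_J,Q_K,Q_L]=2\zeta\,\Gamma^\mu_{IJ}\Gamma^\nu_{KL}M_{\mu\nu},\qquad
[Q_I,Q_JQ_K,Q_L]=0,
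\end{equation}
where $\Gamma^\mu_{a\dot a}=\Gamma^\mu_{\dot aa}=\sigma^\mu_{a\dot a}$ and $\Gamma^\mu_{ab}=\Gamma^\mu_{\dot a\dot b}=0$. This includes \eqref{four}.

\subsection{Third-power associativity in low degree}\label{low}

Choose a basis of $\mathcal E$ that consists of homogeneous Hermitian elements, contains $1$, and is adapted to the subspaces above. Pairs and triples will mean unordered pairs and triples of basis elements other than $1$, with repetitions allowed. Call a pair \emph{marked} if both elements lie in $\mathcal B$, or if both have weights and these sum to at most $4$. Call a triple marked if its three pairs are marked. The relations found so far involve only products of marked pairs and brackets $[x,y\}$.

We want $T=0$ on marked triples. For triples in $\mathcal B$ this follows from associativity. In any other marked triple all three elements have weights, and the products $x\circ y$ in \eqref{T} agree with those of $\mathcal U$. Since $T=0$ in $\mathcal U$, applying $\pi$ gives $T=0$ in $\mathcal E$, unless some bracket $[x\circ y,z\}$ involves two elements of $\mathcal B$. This requires $z\in\mathfrak k$, so that $x$ and $y$ have weights at most $2$ and do not both lie in $\mathfrak k$. It also requires $x\circ y\notin\mathcal R$, which leaves only $x,y\in V_2$.

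The remaining triples are thus $(X,u,u')$ with $X\in\mathfrak k$ and $u,u'\in V_2$. For them
\begin{equation}
d=T(X,u,u')=[X\circ u,u']+[u\circ u',X]+[X\circ u',u]
\end{equation}
is anti-Hermitian and symmetric in $u,u'$. The elements $X\circ u$ form a basis of $\mathfrak k\circ V_2$. For each ordered choice of $X,u,u'$, subtract $d/4$ from the product $(X\circ u)u'$ and add $d/4$ to $u'(X\circ u)$. This respects conjugation, changes no marked pair, and makes $T(X,u,u')$ vanish. It affects no other marked triple, since by \eqref{cliff} $V_2\circ V_2$ has no component in $\mathfrak k\circ V_2$.

\subsection{The state}\label{state}

Let $\rho$ be a thermal density matrix of a harmonic oscillator in all the coordinates, centered at the origin. The state ${\rm tr}(\rho b)$ on $\mathcal B$ is faithful, because an operator that annihilates all Hermite functions is zero. Let $\omega_0$ be its composition with the automorphism $i\hbar\partial_0\to i\hbar\partial_0+\kappa$, where $\kappa>0$. For two particles use $\kappa/2$ for each. Define $\omega=\omega_0$ on $\mathcal B$ and $\omega=0$ on $\mathcal R$. The Hermitian form $\langle x,y\rangle=\omega(x^\dagger y)$ is positive definite on $\mathcal B$, and $\mathcal B$ is orthogonal to $\mathcal R$.

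The automorphism sends $g_{IJ}$ to $g_{IJ}+\kappa G_{IJ}(x)$, where $G_{IJ}$ is a polynomial with $G_{IJ}(0)=\delta_{IJ}$. By \eqref{cliff}, as $\kappa\to\infty$,
\begin{equation}
\kappa^{-1}\langle\theta_I,\theta_J\rangle\to{\rm tr}(\rho\,G_{IJ}),\qquad
\kappa^{-2}\langle u_{IJ},u_{KL}\rangle\to{\rm tr}\bigl[\rho\,(G_{IK}G_{JL}-G_{IL}G_{JK})\bigr],
\end{equation}
where $I<J$ and $K<L$ in the second formula. Both limits tend to unit matrices as the width of $\rho$ tends to zero. Fix a small width and then a large $\kappa$. The form is then positive definite on $W=V_1\oplus V_2$, and $\mathcal R=W\oplus W^\perp$.

Choose an even Hermitian form $h$ on $\mathcal E$ whose kernel contains $\mathcal B\oplus W$ and for which $\langle\,,\rangle+h$ is positive definite on $W^\perp$. Replace every product $xy$ by $xy+h(x^\dagger,y)1$. This respects conjugation and makes $\omega$ a faithful state. Products with a factor in $\mathcal B\oplus W$ do not change. These include the products of marked pairs and all products in \eqref{T} for marked triples: a triple with an element of weight $3$ has its other two elements in $V_1$.

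\subsection{Completion of the multiplication table}\label{complete}

The next step uses the classical idea of completing a partial algebra by adjoining new elements \cite{Evans}. Here it must preserve both \eqref{T} and positivity.

\medskip
\textbf{Lemma.} \emph{Let $\mathcal E$ have a conjugation, a faithful state, and a countable homogeneous Hermitian basis containing $1$, with some pairs marked. Suppose that $T=0$ on marked triples, and that each unmarked pair has an element belonging to only finitely many marked pairs. Then the space $\mathcal E$ lies in a third-power associative algebra $\mathcal E_\infty$, in which the products of marked pairs and all brackets $[x,y\}$ of elements of $\mathcal E$ are unchanged. The conjugation and the faithful state extend to $\mathcal E_\infty$.}
\medskip

\emph{Proof.} In any superalgebra, $T$ changes at most by a sign under permutations. It vanishes if one argument is $1$ or if two arguments are the same odd element. Moreover,
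\begin{equation}\label{Tdag}
T(x,y,z)^\dagger=-(-1)^{|x||y|+|y||z|+|z||x|}\,T(x^\dagger,y^\dagger,z^\dagger).
\end{equation}
A pair consisting of one odd element taken twice may therefore be marked without any change.

Take any other unmarked pair $x,y$. Adjoin a Hermitian basis element $f$ of parity $|x|+|y|$, with $1f=f1=f$ and $\omega(f)=0$. Add $\varepsilon f$ to $x\circ y$ and keep $[x,y\}$, where $\varepsilon=i$ if $x,y$ are both odd and $\varepsilon=1$ otherwise. This preserves the conjugation, the form on the old elements, and $T$ on the old marked triples.

Now mark the pair. By hypothesis, only finitely many triples $(x,y,z)$ become marked. For each of them on which $T$ does not vanish identically, Eq.~\eqref{T} reads
\begin{equation}
T_{\rm old}(x,y,z)+n_z\,\varepsilon\,[f,z\}=0 .
\end{equation}
Here $n_z=\pm1$ if $z\ne x,y$, $n_z=3$ if $x=y=z$, and $n_z=2$ otherwise. We satisfy these equations by defining
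\begin{equation}
fz=-\frac{T_{\rm old}(x,y,z)}{2n_z\varepsilon},\qquad zf=-(-1)^{|f||z|}fz .
\end{equation}
By \eqref{Tdag}, $zf=(fz)^\dagger$.

Since the form is positive definite, there is an old element $v$, of the same parity as $f$, with $\langle v,z\rangle=\omega(fz)$ for these finitely many $z$ and for $z=1$. For all other old basis elements put $fz=\langle v,z\rangle1$ and $zf=(fz)^\dagger$. Finally put $ff=(\langle v,v\rangle+1)1$. For an old element $e$ and $c\in\mathbb C$,
\begin{equation}
\langle e+cf,e+cf\rangle=\langle e+cv,e+cv\rangle+|c|^2,
\end{equation}
so the state remains faithful. The enlarged algebra satisfies the hypotheses of the Lemma, with one more marked pair.

Repeat this in a diagonal order, so that every pair, including those containing new elements, is eventually marked. Each product of two basis elements changes at most once, so the union $\mathcal E_\infty$ has a well-defined product. Every triple is eventually marked, and $T$ vanishes on it from then on. $\square$

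The Lemma applies to our $\mathcal E$, because every unmarked pair contains an element of $\mathcal R$.

\subsection{Symmetries}\label{sym}

Let $\mathcal A$ be the unital nonassociative superalgebra generated by the space $\mathcal B\oplus V_1$, subject to the multiplication table and unit of $\mathcal B$, the relations \eqref{susy}, \eqref{three}, \eqref{MQ}, \eqref{table} and their conjugates, and the identity \eqref{T}.

On $\mathcal B$ define the antiautomorphism $\tau$ by $\tau x_\mu=-x_\mu$ and $\tau\partial_\mu=\partial_\mu$. Equation \eqref{ops} then gives $\tau P_\mu=P_\mu$ and $\tau M_{\mu\nu}=-M_{\mu\nu}$. On $V_1$ define $\tau$ by \eqref{tau}. The ideal of relations is invariant under $SL(2,\mathbb C)$, $\dagger$ and $\tau$. In particular, $\dagger$ and $\tau$ interchange the first two associators in \eqref{table}, the former because $\bar\zeta=-\zeta$. They preserve \eqref{T} by \eqref{Tdag} and its analogue for $\tau$. Hence all these maps act on $\mathcal A$.

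Every defining relation holds in $\mathcal E_\infty$. So there is a homomorphism $\mathcal A\to\mathcal E_\infty$ that commutes with conjugation and is the identity on $\mathcal B\oplus V_1$. It follows that $\mathcal B\oplus V_1$ embeds in $\mathcal A$, and $\omega$ pulls back to the required state. This proves Theorem 2. $\square$

\section{Necessity of the assumptions}

We now return to the original case $m=0$. Recall that an algebra is flexible if it obeys the graded form of $(xy)x=x(yx)$. This is stronger than (A), and is equivalent to every map $[x,\cdot\,\}$ being a graded derivation of the product $\circ$ \cite{Okubo}.

\medskip
\textbf{Theorem 3.} \emph{Consider algebras with a conjugation that contain $\mathcal B$ and obey \eqref{susy}--\eqref{four} with $m=0$ and with the operators \eqref{ops}.}
\begin{enumerate}
\item[(a)] \emph{One satisfying (B) exists for every real $\Lambda$ and every imaginary $\zeta$.}
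\item[(b)] \emph{One satisfying (A) exists for every real $\Lambda$ and every complex $\zeta$.}
\item[(c)] \emph{If such an algebra is flexible and satisfies (B), then $\zeta=0$.}
\end{enumerate}

\emph{Proof.} Let $\delta=\zeta-i\hbar\Lambda/12$ and $Z_{a\dot ab\dot b}=2\delta\,\sigma^\mu_{a\dot a}\sigma^\nu_{b\dot b}M_{\mu\nu}$.

(a) In the algebra of Sec.~\ref{seed}, add $Z_{a\dot ab\dot b}$ to the product $(Q_a\circ Q_{\dot a})(Q_b\circ Q_{\dot b})$. This respects conjugation because $\delta$ is imaginary. Both \eqref{four} and \eqref{mirror} now hold with the given $\zeta$. Apply the argument of Sec.~\ref{sym}, with these two relations in place of \eqref{table} and without \eqref{T}.

(b) Start from the algebra of Sec.~\ref{low}. Set the products of $M_{\mu\nu}$ with the supercharges to zero. For $m=0$ they occur neither in \eqref{susy}--\eqref{four} nor in $T$ on marked triples. The element $Q_{\dot a}Q_bQ_{\dot b}$ equals the antisymmetrized product plus $P_{b\dot a}Q_{\dot b}+P_{b\dot b}Q_{\dot a}$, so these eight elements and their eight conjugates are linearly independent. We may therefore subtract $Z_{a\dot ab\dot b}$ from $Q_a\circ(Q_{\dot a}Q_bQ_{\dot b})$ and make the conjugate change, keeping all brackets. Then \eqref{four} holds with the given $\zeta$. On marked triples $T$ changes only by multiples of $[M_{\mu\nu},Q_I]=0$. Sections \ref{state} and \ref{complete} now give the required algebra.

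(c) Put $q=Q_1$, $s=Q_{\dot1}$, $u=q\circ s$ and $p=P_0+P_3$. We have $sqs=2p\circ s$, and flexibility gives $\{q,p\circ s\}=2p^2$. Equation \eqref{four} says that $(qs)(qs)=q(sqs)$, that is, $(p+u)^2=2q\circ(p\circ s)+2p^2$. Hence
\begin{equation}\label{flex}
p^2=u^2+2p\circ u-2q\circ(p\circ s).
\end{equation}
The map $D=[P_1,\cdot\,]$ is a derivation of $\circ$ that annihilates $q$, $s$ and $u$. By \eqref{MP} and \eqref{dS}, $D^2p=\gamma^2p$ with $\gamma^2=\hbar^2\Lambda/3$.

Suppose $\Lambda\ne0$. Then $p=p_++p_-$, where $p_\pm=\frac12(p\pm Dp/\gamma)$ are nonzero and $Dp_\pm=\pm\gamma p_\pm$. The right-hand side of \eqref{flex} is a sum of eigenvectors of $D$ with eigenvalues $0,\pm\gamma$. The component of the left-hand side with eigenvalue $2\gamma$ is $p_+^2$. Thus $p_+^2=0$, which is impossible for a nonzero element of $\mathcal B$. So $\Lambda=0$, and $\zeta=0$ by Theorem 1. $\square$

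\section{Discussion and conclusions}

For the supercharges of Refs.~\cite{D1,D2}, assumptions (A) and (B) turn the estimate $\zeta=\zeta_0\hbar/\ell_0^2$ into the exact relation
\begin{equation}
[Q_a,Q_{\dot a},Q_bQ_{\dot b}]
=\frac{i\hbar\Lambda}{6}\,\sigma^\mu_{a\dot a}\sigma^\nu_{b\dot b}M_{\mu\nu}
=\frac12[P_{a\dot a},P_{b\dot b}] .
\end{equation}
The phase is $\zeta_0=i\,{\rm sgn}\,\Lambda$, and $\ell_0=\sqrt{12/|\Lambda|}$ is twice the curvature radius. The real phases are excluded. If the condition $[P_\mu,P_\nu]=0$ of those papers is kept, then $\zeta=0$. By Theorem 3 their flat algebra with $\zeta\ne0$ does exist, but by Theorem 1 it must violate (A) or (B).

The observed value $\Lambda\approx1.1\times10^{-52}\,{\rm m}^{-2}$ \cite{Planck} gives $|\zeta|l_{Pl}^2/\hbar\approx2.4\times10^{-123}$, where $l_{Pl}$ is the Planck length. Taking $\ell_0$ equal to the classical electron radius would require $|\Lambda|$ to be about $10^{82}$ times larger than observed. A microscopic $\ell_0$ is possible only for $m\ne0$, and then $\ell_0\approx2/|m|$. In general, $\zeta$ vanishes exactly at $\Lambda=-3m^2$, the value for ordinary anti-de Sitter supersymmetry. The same combination $\Lambda+3m^2$ measures spontaneous supersymmetry breaking in supergravity \cite{DZ}. We note this as an analogy and have not derived a dynamical connection.

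Theorem 2 gives an example of the structure asked for in Ref.~\cite{D1}: a nonassociative algebra in which the quantum mechanical operators form an associative subalgebra. It has a positive state also for $\Lambda>0$. This does not contradict Ref.~\cite{Pilch}, which concerns Lie superalgebras. For $\zeta\ne0$ the Jacobi identity for $Q_a,Q_{\dot a},P_\mu$ fails, so $[P_\mu,\cdot\,]$ is a derivation of $\mathcal B$ but not of the whole algebra. The construction is kinematical, and a field theory based on it remains to be found.

\begin{thebibliography}{99}

\bibitem{Pilch}
K.~Pilch, P.~van Nieuwenhuizen and M.~F.~Sohnius, Commun. Math. Phys. \textbf{98}, 105 (1985);
J.~Lukierski and A.~Nowicki, Phys. Lett. B \textbf{151}, 382 (1985).

\bibitem{D1}
V.~Dzhunushaliev, ``Nonassociative generalization of supersymmetry,'' arXiv:1302.0346.

\bibitem{D2}
V.~Dzhunushaliev, ``Cosmological constant, supersymmetry, nonassociativity, and Big Numbers,'' arXiv:1501.00663.

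\bibitem{D3}
V.~Dzhunushaliev, ``Three-point non-associative supersymmetry generalization,'' arXiv:1504.00573.

\bibitem{D4}
V.~Dzhunushaliev, ``The simplest nonassociative generalization of supersymmetry,'' arXiv:1509.04614.

\bibitem{Albert}
A.~A.~Albert, ``Power-associative rings,'' Trans. Amer. Math. Soc. \textbf{64}, 552 (1948).

\bibitem{Okubo}
S.~Okubo, \emph{Introduction to Octonion and Other Non-Associative Algebras in Physics} (Cambridge University Press, 1995).

\bibitem{SW}
R.~F.~Streater and A.~S.~Wightman, \emph{PCT, Spin and Statistics, and All That} (Benjamin, 1964).

\bibitem{Harada}
J.~Harada, ``Extension of Malcev algebra and applications to gravity,'' arXiv:1906.03983.

\bibitem{Guo}
H.-Y.~Guo, C.-G.~Huang, Z.~Xu and B.~Zhou, ``On Beltrami model of de Sitter spacetime,'' arXiv:hep-th/0311156.

\bibitem{Bojowald}
M.~Bojowald, S.~Brahma, U.~B\"uy\"uk\c{c}am and T.~Strobl, JHEP \textbf{03}, 093 (2015), arXiv:1411.3710.

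\bibitem{FVP}
D.~Z.~Freedman and A.~Van Proeyen, \emph{Supergravity} (Cambridge University Press, 2012).

\bibitem{Musson}
I.~M.~Musson, \emph{Lie Superalgebras and Enveloping Algebras} (American Mathematical Society, 2012).

\bibitem{Evans}
T.~Evans, ``Embeddability and the word problem,'' J. London Math. Soc. \textbf{28}, 76 (1953).

\bibitem{Planck}
Planck Collaboration, Astron. Astrophys. \textbf{641}, A6 (2020).

\bibitem{DZ}
S.~Deser and B.~Zumino, ``Broken supersymmetry and supergravity,'' Phys. Rev. Lett. \textbf{38}, 1433 (1977).

\end{thebibliography}

\end{document}
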